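\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\SM{{\mathcal S}_M}

\title{Stabilization and spreading beyond the condition $b>2\chi$ in a parabolic-elliptic chemotaxis system with logistic source on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is concerned with the Keller-Segel system
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\ t>0,\\
0=\Delta v-v+u,& x\in\R^N,\ t>0,
\end{cases}
$$
where $\chi,a,b>0$. Salako and Shen proved that $(\frac ab,\frac ab)$ attracts all strictly positive solutions when $b>2\chi$. We show that $b\ge1.3\chi$ suffices, for every $a$ and $N$, and that $b\ge 1.2\chi$ suffices when $N\le3$. The convergence is uniform and exponential. Under the same conditions, every nonzero nonnegative solution converges to $(\frac ab,\frac ab)$ uniformly on $|x|\le ct$ for each $c<2\sqrt a$, and this speed is optimal. Finally, we prove that there is no nonconstant bounded nonnegative steady state when $b\ge\chi$, whereas for each $b<\chi$ there is one for suitable $a$. In particular, the constants $1.3$ and $1.2$ cannot be replaced by any number less than $1$.
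\end{abstract}

\section{Introduction and statements of the main results}

Keller and Segel \cite{KeSe} proposed a class of models for cells that move up the gradient of a chemical which they secrete. If the chemical diffuses fast and the cells grow logistically, the cell density $u$ and the chemical concentration $v$ satisfy
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\ t>0,\\
0=\Delta v-v+u,& x\in\R^N,\ t>0,
\end{cases}
\end{equation}
with positive constants $\chi$, $a$, $b$. A basic question is how large the damping $b$ must be, relative to the sensitivity $\chi$, for the population to settle at the constant state $(\frac ab,\frac ab)$. On bounded domains with Neumann boundary conditions, Tello and Winkler \cite{TeWi} proved that $b>2\chi$ is enough.

The problem on $\R^N$ was taken up by Salako and Shen \cite{SaSh1}. Let $C^b_{\rm unif}(\R^N)$ be the space of bounded uniformly continuous functions, with the supremum norm $\|\cdot\|_\infty$. For nonnegative $u_0\in C^b_{\rm unif}(\R^N)$ they obtained the following results.

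\medskip
\noindent$\bullet$ If $b>\chi$, then \eqref{main} has a unique nonnegative global classical solution $(u(x,t;u_0),v(x,t;u_0))$ with initial function $u_0$, and it is bounded (\cite[Theorems 1.1 and 1.5]{SaSh1}).

\smallskip
\noindent$\bullet$ If $b>2\chi$ and $\inf u_0>0$, the solution converges uniformly to $(\frac ab,\frac ab)$ (\cite[Theorem 1.8]{SaSh1}).

\smallskip
\noindent$\bullet$ If $b>\frac12(3+\sqrt{1+aN})\chi$ and $u_0\not\equiv0$, it converges to $(\frac ab,\frac ab)$ uniformly on $|x|\le ct$ for $c$ below some $c^*_{\rm low}(u_0)>0$. If $u_0$ also has compact support, it converges to zero uniformly on $|x|\ge ct$ for $c$ above some $c^*_{\rm up}(u_0)$ (\cite[Theorem 1.9]{SaSh1}).

\medskip
Bounds for the two speeds that do not depend on $u_0$ were then given in \cite{SaSh2}. For $N=1$ and $b>\chi$, Hamel and Henderson \cite{HaHe} and Salako, Shen and Xue \cite{SSX} showed that $u$ stays away from zero on $|x|\le ct$ for all $c<2\sqrt a$. It is also proved in \cite{SSX}, for $N=1$, that $u\to\frac ab$ there if $b>2\chi$, and that one may take $c^*_{\rm up}=2\sqrt a$ if $b\ge\big(1+\frac{(\sqrt a-1)_+}{2(\sqrt a+1)}\big)\chi$. The restriction $b>2\chi$ appears again in the recent stability result of Shen \cite{Shen}. A different approach, based on the functional $\int(u-\frac ab-\frac ab\ln\frac{bu}a)$, leads to the condition $a\chi^2<16b^2$; see He and Zheng \cite{HeZh} for the fully parabolic system on bounded domains. That condition is more restrictive than $b>2\chi$ when $a>64$. We know of no earlier result that lowers the constant $2$ for all $a$ when $N\ge2$.

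The aim of this paper is to obtain such a result. We say that {\bf (H)} holds if at least one of the following conditions is satisfied:
$$
\text{\bf (H1)}\ \ b\ge\tfrac{13}{10}\chi;\qquad
\text{\bf (H2)}\ \ b\ge\tfrac65\chi\ \text{ and }\ N\le3;\qquad
\text{\bf (H3)}\ \ b>\chi\ \text{ and }\ a\chi^2<16b^2.
$$
Our main contribution concerns (H1) and (H2), which do not involve $a$. The case (H3) only requires localizing the functional mentioned above.

We begin with strictly positive initial functions.

\begin{tm}\label{T1}
Assume {\rm (H)}. For every $u_0\in C^b_{\rm unif}(\R^N)$ with $\inf u_0>0$ there are $C,\lambda>0$ such that
$$
\Big\|u(\cdot,t;u_0)-\frac ab\Big\|_\infty+\Big\|v(\cdot,t;u_0)-\frac ab\Big\|_\infty\le Ce^{-\lambda t}\quad\forall\,t\ge0.
$$
\end{tm}

Next, we consider initial functions that are only nonnegative.

\begin{tm}\label{T2}
Let $u_0\in C^b_{\rm unif}(\R^N)$ be nonnegative and not identically zero.
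\begin{itemize}
\item[(1)] If {\rm (H)} holds, then
$$
\lim_{t\to\infty}\sup_{|x|\le ct}\Big[\Big|u(x,t;u_0)-\frac ab\Big|+\Big|v(x,t;u_0)-\frac ab\Big|\Big]=0\quad\forall\,0\le c<2\sqrt a.
$$
\item[(2)] If $b>\chi$ and $u_0$ has compact support, then
$$
\lim_{t\to\infty}\sup_{|x|\ge ct}\big[u(x,t;u_0)+v(x,t;u_0)\big]=0\quad\forall\,c>2\sqrt a.
$$
\end{itemize}
\end{tm}

Thus the factor $\frac12(3+\sqrt{1+aN})$ of \cite[Theorem 1.9]{SaSh1}, which exceeds $2$ and is unbounded in $a$ and $N$, is replaced by $1.3$. Part (2) shows that the range of speeds in part (1) is optimal.

Finally, we determine the exact threshold, uniform in $a$, for steady states.

\begin{tm}\label{T3}
Let $N\ge1$.
\begin{itemize}
\item[(1)] If $b\ge\chi$, then for every $a>0$ the only bounded nonnegative classical steady states of \eqref{main} are $(0,0)$ and $(\frac ab,\frac ab)$.
\item[(2)] If $b<\chi$, then there are arbitrarily large $a$ for which \eqref{main} has a nonconstant positive periodic steady state.
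\end{itemize}
\end{tm}

By Theorem \ref{T3}(2), the best condition independent of $a$ that one can hope for in Theorems \ref{T1} and \ref{T2}(1) is $b\ge\chi$. We reach it for steady states, but not for the evolution problem. For the parameters with $b\ge\chi$ that do not satisfy (H), we have neither proved nor disproved convergence.

We remark that the proofs in \cite{TeWi,SaSh1} estimate the signal by $\inf u\le v\le\sup u$, which gives $\limsup_{t\to\infty}\|v\|_\infty\le\frac a{b-\chi}$. We use the evolution equation of $v$ instead. By Bochner's identity, the chemotactic drift enters that equation with a favorable sign, so $v$ is a subsolution of a local Fisher-KPP equation. This gives a much smaller upper bound for $v$, and hence an explicit lower bound for $u$. We then construct an entropy that decreases once $u$ is above this lower bound. An evolution equation for an elliptic signal was used by Fujie and Jiang \cite{FuJi} in a model with signal-dependent motility, and Bochner's identity is a familiar tool for the fully parabolic system (see \cite{Win}).

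Section 2 contains notation and preliminary lemmas. The bounds for $v$ and $u$ are derived in section 3. Theorems \ref{T1} and \ref{T2} are proved in section 4, and Theorem \ref{T3} in section 5.

\section{Preliminaries}

In this section, we normalize the system and prove three lemmas for later use. Let
$$
Kf=(I-\Delta)^{-1}f=\int_0^\infty e^{-\tau}e^{\tau\Delta}f\,d\tau=G*f .
$$
The kernel $G$ is positive, radial and decreasing, with $\int G=1$ and $\nabla G\in L^1(\R^N)$. For $N=3$, $G(x)=e^{-|x|}/(4\pi|x|)$. We write $C_b^2$ for the $C^2$ functions that are bounded together with their first and second derivatives. For $f\in C_b^2$ we have $K(f-\Delta f)=f$.

From now on, we multiply $u$ and $v$ by $b/a$ without renaming them, and we set
$$
\mu=\frac\chi b,\qquad\kappa=a\mu,\qquad w=u-1,\qquad z=v-1 .
$$
For bounded solutions, \eqref{main} becomes $v=Ku$ and
\begin{align}
u_t&=\Delta u-\kappa\nabla\cdot(u\nabla v)+au(1-u)\label{div}\\
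&=\Delta u-\kappa\nabla v\cdot\nabla u+au\big(1-\mu v-(1-\mu)u\big).\label{nondiv}
\end{align}
We assume $\mu\le1$, except in the proof of Theorem \ref{T3}(2). For $M\ge1$, let $\SM$ be the set of classical solutions on $\R^N\times[0,\infty)$ with $0\le u\le M$ and $v=Ku$. Each solution in Theorems \ref{T1} and \ref{T2} belongs to some $\SM$. Constants may always depend on $a$, $\mu$ and $N$, and integrals without a domain are over $\R^N$.

\begin{lem}\label{compact}
For $(u,v)\in\SM$ and $t\ge1$, the functions $u_t$, $\nabla u$, $D^2u$ and $D^kv$ $(k\le3)$ are bounded by a constant depending only on $M$.

Moreover, let $(u_n,v_n)\in\SM$, $x_n\in\R^N$ and $t_n\ge2$. Along a subsequence, $(u_n,v_n,\nabla v_n)(\cdot+x_n,\cdot+t_n)$ converges locally uniformly to $(\tilde u,\tilde v,\nabla\tilde v)$, where $(\tilde u,\tilde v)$ is a classical solution for $t>-1$ with $0\le\tilde u\le M$ and $\tilde v=K\tilde u$. If $t_n\to\infty$, this holds for all $t\in\R$.
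\end{lem}

\begin{proof}
Since $v=G*u$ and $\nabla v=\nabla G*u$, \eqref{nondiv} is a linear equation for $u$ with bounded coefficients. Interior $L^p$ estimates give a uniform space-time H\"older bound for $u$ on $t\ge\frac12$. By convolution, $v$ and $\nabla v$ have such a bound too. Schauder estimates then bound $u$ in $C^{2+\alpha,1+\alpha/2}(\R^N\times[1,\infty))$ for some $\alpha\in(0,1)$, and $D^kv=\nabla G*D^{k-1}u$. The second assertion follows from the Arzel\`a-Ascoli theorem and dominated convergence.
\end{proof}

The next lemma rests on the observation, used for $N=1$ in \cite{HaHe,SSX}, that the drift is small wherever $u$ is small.

\begin{lem}\label{persist}
Let $0\le c<2\sqrt a$ and $M\ge1$. There are $L,\theta,\sigma>0$ such that, for all $(u,v)\in\SM$ and $y\in\R^N$,
$$
u(x,t)\ge\theta\min\Big\{\sigma,\ \min_{y+[-L,L]^N}u(\cdot,2)\Big\}\quad\text{whenever }t\ge2\text{ and }|x-y|\le c(t-2).
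$$
\end{lem}

\begin{proof}
Put $\lambda_1=N\pi^2/(4L^2)$. Choose $L$ large and $\eta>0$ small so that
$$
a-\frac{c^2}4-2\lambda_1-\eta\Big(1+\frac c2\Big)-\frac{\eta^2}2>0 .
$$
There is $\sigma>0$ such that, for all $(u,v)\in\SM$ and $t\ge2$,
\begin{equation}\label{small}
u(x,t)\le\sigma\quad\Longrightarrow\quad a(u+v)(x,t)+\kappa|\nabla v(x,t)|\le\eta .
\end{equation}
Indeed, if $u_n(x_n,t_n)\to0$, the limit in Lemma \ref{compact} has $\tilde u(0,0)=0$. The strong maximum principle gives $\tilde u(\cdot,0)\equiv0$, and so $\tilde v(\cdot,0)\equiv0$.

Let $|\xi|\le c$. On $D=(-L,L)^N$ define $\omega=\prod_i\cos\frac{\pi x_i}{2L}$, $s=|\nabla\omega|/\omega$ and $\Psi=e^{-\xi\cdot x/2}\omega^2$. Then
$$
\Delta\Psi+\xi\cdot\nabla\Psi=\Big(2s^2-2\lambda_1-\frac{|\xi|^2}4\Big)\Psi,\qquad|\nabla\Psi|\le\Big(\frac c2+2s\Big)\Psi .
$$
Since $2s^2-2\eta s\ge-\eta^2/2$, we obtain
\begin{equation}\label{sub}
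\Delta\Psi+\xi\cdot\nabla\Psi-\eta|\nabla\Psi|+(a-\eta)\Psi>0\quad\text{in }D.
\end{equation}

Let $\theta=\frac12e^{-cL\sqrt N/2}$, so that $\theta\Psi\le\frac12$. Denote the minimum in the statement by $\ell$. We may assume $\ell>0$, and then $u>0$ for $t\ge2$. The function $\underline u=\theta\ell\,\Psi(x-y-(t-2)\xi)$ is smaller than $u$ at $t=2$ and on the boundary of the moving cube $y+(t-2)\xi+D$. At a first point of contact we would have
$$
u=\underline u\le\sigma,\qquad\nabla u=\nabla\underline u,\qquad\Delta u\ge\Delta\underline u,\qquad u_t\le-\xi\cdot\nabla\underline u .
$$
By \eqref{nondiv} and \eqref{small}, this contradicts \eqref{sub}. Hence $u(y+(t-2)\xi,t)\ge\theta\ell$ for all $t\ge2$.
\end{proof}

To localize integrals we use, for $y\in\R^N$ and $0<\ep\le1$, the weight
\begin{equation}\label{zeta}
\zeta(x)=e^{-\ep\sqrt{1+|x-y|^2}},\qquad|\nabla\zeta|\le\ep\zeta,\qquad|\Delta\zeta|\le(N+1)\ep\zeta .
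\end{equation}

\begin{lem}\label{weighted}
If $z\in C_b^2$ and $z-\Delta z=w$, then
$$
\int\zeta z^2\le4\int\zeta w^2\qquad\text{and}\qquad\int\zeta|\nabla z|^2\le\frac1{(2-\ep)^2}\int\zeta w^2 .
$$
\end{lem}

\begin{proof}
Testing with $\zeta z$ gives $(1-\frac\ep2)\int\zeta(z^2+|\nabla z|^2)\le\int\zeta wz$. The first inequality follows by Cauchy-Schwarz, and the second from $wz\le(1-\frac\ep2)z^2+\frac{w^2}{4-2\ep}$.
\end{proof}

\section{Pointwise bounds for classical solutions}

In this section, we assume (H1) or (H2), and we bound $v$ from above and $u$ from below. The two cases are treated together, with the following constants.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
&\mu_0&\beta&q&m&r\\\hline
\text{(H1)}&10/13&10/3&181/221&0.26&2.75\\
\text{(H2)}&5/6&5&9/10&0.44&2.37
\end{array}
\end{equation}
In both cases $\mu\le\mu_0=\frac\beta{\beta+1}$. The constant $r$ is needed only in section 4. For $f\in C_b^2$ define
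$$
Q_\mu[f]=\Big(1-\frac\mu2\Big)f^2+K\Big[\frac\mu2f^2+\Big(2-\frac\mu2\Big)|\nabla f|^2+\mu|D^2f|^2+(1-\mu)(\Delta f)^2\Big],
$$
where $|D^2f|^2=\sum_{i,j}(\partial_i\partial_jf)^2$.

\begin{lem}\label{identity}
For $(u,v)\in\SM$ and $t\ge1$,
$$
v_t=\Delta v-\frac\kappa2|\nabla v|^2+a\big(v-Q_\mu[v]\big).
$$
\end{lem}

\begin{proof}
By Lemma \ref{compact} we may apply $K$ to \eqref{nondiv}. This gives
\begin{equation}\label{vt}
v_t=\Delta v+a\big(v-\mu K[\nabla u\cdot\nabla v]-\mu K[uv]-(1-\mu)K[u^2]\big).
\end{equation}
For $f\in C_b^2$ we have $f(f-\Delta f)=\frac12(I-\Delta)f^2+\frac12f^2+|\nabla f|^2$. We take $f=v$, and then $f=\partial_iv$ with summation over $i$. Applying $K$, we find
\begin{align}
K[uv]&=\tfrac12v^2+K\big[\tfrac12v^2+|\nabla v|^2\big],\label{B1}\\
K[\nabla u\cdot\nabla v]&=\tfrac12|\nabla v|^2+K\big[\tfrac12|\nabla v|^2+|D^2v|^2\big].\label{B2}
\end{align}
Since $u^2=2uv-v^2+(\Delta v)^2$, \eqref{B1} also gives $K[u^2]=v^2+K[2|\nabla v|^2+(\Delta v)^2]$. Substituting these three identities into \eqref{vt} proves the lemma.
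\end{proof}

\begin{lem}\label{coercive}
$Q_\mu[f]\ge qf^2$ on $\R^N$ for every $f\in C_b^2$.
\end{lem}

\begin{proof}
The expression $Q_\mu[f]$ is affine in $\mu$, and $Q_0[f]\ge f^2\ge qf^2$. So it suffices to consider $\mu=\mu_0$.

\medskip
\noindent{\bf Case (H1).} Let $F=2f-\Delta f$, so that $f=\int_0^\infty e^{-2\tau}e^{\tau\Delta}F\,d\tau$. By the Cauchy-Schwarz and Jensen inequalities,
$$
f^2\le\int_0^\infty e^{-3\tau}d\tau\int_0^\infty e^{-\tau}(e^{\tau\Delta}F)^2d\tau\le\frac13K[F^2].
$$
Moreover, $F^2\le(\frac45+\frac13)\big(5f^2+3(\Delta f)^2\big)$. Hence $K[5f^2+3(\Delta f)^2]\ge\frac{45}{17}f^2$, and
$$
Q_{10/13}[f]\ge\frac8{13}f^2+\frac1{13}K\big[5f^2+3(\Delta f)^2\big]\ge\frac{181}{221}f^2 .
$$

\noindent{\bf Case (H2).} By adding dummy variables we may assume $N=3$, and by translation it suffices to consider $x=0$. The quadratic form $f\mapsto Q_{5/6}[f](0)$ is nonnegative, hence convex, and it is invariant under rotations. Averaging $f$ over rotations therefore does not increase it, and leaves $f(0)$ unchanged. So we may assume $f=f(s)$ with $s=|x|$. Then $f'(0)=0$ and
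$$
\frac56|D^2f|^2+\frac16(\Delta f)^2=(f'')^2+\frac{2f'f''}{3s}+\frac{7(f')^2}{3s^2}.
$$
For radial $F$ we have $K[F](0)=\int_0^\infty se^{-s}F(s)ds$. We discard $(f'')^2$ and use $\int_0^\infty2e^{-s}f'f''ds=\int_0^\infty e^{-s}(f')^2ds$ to get
$$
Q_{5/6}[f](0)\ge\frac7{12}f(0)^2+\int_0^\infty e^{-s}\Big[\frac5{12}sf^2+\Big(\frac{19}{12}s^2+\frac s3+\frac73\Big)\frac{(f')^2}s\Big]ds .
$$
Since $301^2<209\cdot479$,
$$
\frac{19}{12}s^2+\frac s3+\frac73-\frac{361}{360}(1+s)^2=\frac{209s^2-602s+479}{360}>0 .
$$
Integrating the derivative of $(1+s)e^{-s}f^2$ gives $f(0)^2=\int_0^\infty e^{-s}[sf^2-2(1+s)ff']ds$. As $\frac9{10}=\frac7{12}+\frac{19}{60}$, we conclude that
\begin{align*}
Q_{5/6}[f](0)-\frac9{10}f(0)^2&\ge\int_0^\infty e^{-s}\Big[\frac{sf^2}{10}+\frac{19}{30}(1+s)ff'+\frac{361}{360}\frac{(1+s)^2}s(f')^2\Big]ds\\
&=\int_0^\infty\frac{e^{-s}}{10s}\Big(sf+\frac{19}6(1+s)f'\Big)^2ds\ge0 .\qedhere
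\end{align*}
\end{proof}

\begin{lem}\label{lower}
For $M\ge1$ and $\iota>0$ there is $T\ge2$ with the following property. If $(u,v)\in\SM$ and $u(\cdot,0)\ge\iota$, then $u\ge m$ on $\R^N\times[T,\infty)$.
\end{lem}

\begin{proof}
We have
$$
\frac{1-\mu/q}{1-\mu}=1-\frac\mu{1-\mu}\Big(\frac1q-1\Big)\ge1-\beta\Big(\frac1q-1\Big).
$$
The right-hand side equals $\frac{143}{543}$ under (H1) and $\frac49$ under (H2), so it exceeds $m$. Fix $\bar v>1/q$ with $\frac{1-\mu\bar v}{1-\mu}>m$.

By Lemmas \ref{identity} and \ref{coercive},
\begin{equation}\label{kpp}
v_t\le\Delta v+av(1-qv)\quad\forall\,t\ge1 .
\end{equation}
Comparison with the solution of $Y'=aY(1-qY)$, $Y(1)=M$, gives $T_1=T_1(M)$ such that $v\le\bar v$ for $t\ge T_1$. By \eqref{nondiv} and the comparison principle, $u(\cdot,T_1)\ge\iota e^{-aMT_1}$. For the same reason $u(\cdot,t)\ge U(t)$ for $t\ge T_1$, where
$$
U'=aU\big(1-\mu\bar v-(1-\mu)U\big),\qquad U(T_1)=\iota e^{-aMT_1}.
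$$
Since $U(t)\to\frac{1-\mu\bar v}{1-\mu}>m$, the proof is complete.
\end{proof}

\section{Asymptotic behavior of solutions}

In this section, we prove Theorem \ref{T1} with constants that depend only on bounds for the solution, and then deduce Theorem \ref{T2}.

\subsection{Solutions with strictly positive initial data}

We first construct the entropy used under (H1) or (H2). With the constants in \eqref{table}, define
$$
\psi(u)=\begin{cases}\dfrac{u^2-u^{-\beta}}{\beta+2},&0<u\le1,\\[2mm] r^2(u-1),&u\ge1,\end{cases}
\qquad\quad
g(v)=\begin{cases}r(v-1),&v\le1,\\ r^3(v-1),&v\ge1.\end{cases}
$$
Both functions are increasing and locally Lipschitz. Let $\phi$ be the convex $C^1$ function with $\phi(1)=\phi'(1)=0$ and $u\phi''=\psi'$. Explicitly,
\begin{equation}\label{phi}
\phi'(u)=\frac{2u-\mu_0u^{-\beta-1}}{\beta+2}-\frac1{\beta+1}\ \ (u\le1),\qquad\phi'(u)=r^2\ln u\ \ (u\ge1).
\end{equation}

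\begin{lem}\label{algebra}
There is $\eta_0>0$ such that, for all numbers $u\ge m$ and $v\in\R$,
$$
R(u,v):=\frac1{\mu_0}u(u-1)\phi'(u)-\big(\psi(u)+g(v)\big)(u-v)\ge\eta_0(u-1)^2 .
$$
\end{lem}

\begin{proof}
With $w=u-1$ and $z=v-1$,
$$
R=w\Big(\frac{u\phi'}{\mu_0}-\psi\Big)+\psi z-gw+gz .
$$
By \eqref{phi}, the first term equals $uw^2/\beta$ for $u\le1$. For $u\ge1$ it is at least $r^2w^2/\beta$, because $u\ln u\ge w$. The form
$$
B(X,Y)=\frac{X^2}\beta-(r-1)XY+rY^2
$$
is positive definite. Indeed, $\beta(r-1)^2<10.21<11=4r$ under (H1), and $\beta(r-1)^2<9.39<9.48=4r$ under (H2).

\medskip
\noindent{\bf Case 1: $u\ge1$.} If $z\ge0$, then $R\ge r^2B(w,z)$. If $z\le0$, then $R\ge B(rw,|z|)$.

\medskip
In the other two cases $m\le u<1$, and we put
$$
p(u)=\frac{\psi(u)}{u-1}=\frac{u^{-\beta}-u^2}{(\beta+2)(1-u)}=\frac1{1-u}\int_u^1\psi'(s)ds .
$$
On $(0,1]$ the function $\psi'(s)=\frac{2s+\beta s^{-\beta-1}}{\beta+2}$ is convex, with value $1$ and slope $1-\beta<0$ at $s=1$. Hence $\psi'$ and $p$ are decreasing there, and $p(u)\ge1+\frac{\beta-1}2(1-u)$.

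\medskip
\noindent{\bf Case 2: $m\le u<1$ and $z\le0$.} Since $\sqrt u>\frac12$ and $r-1\le\frac34(\beta-1)$,
$$
p-1\ge\frac{\beta-1}2(1+\sqrt u)(1-\sqrt u)\ge(r-1)(1-\sqrt u).
$$
That is, $r-p\le(r-1)\sqrt u$. Therefore
$$
R=\frac u\beta w^2-(r-p)|w||z|+rz^2\ge B(\sqrt u\,|w|,|z|).
$$

\noindent{\bf Case 3: $m\le u<1$ and $z\ge0$.} Under (H1), $0.638^3<0.26$ gives $m^{-10/3}<89.2$, so $p(m)<22.7$, while $r^3>20.79$. Under (H2), $m^{-5}<60.64$ gives $p(m)<15.43$, while $r^3>13.31$. In both cases $p(u)\le p(m)<r^3+2.12$, and so
$$
R=\frac u\beta w^2-(p-r^3)|w|z+r^3z^2\ge\frac m\beta w^2-2.12\,|w|z+r^3z^2 .
$$
The last form is positive definite, because $2.12^2<4.5$ and $4mr^3/\beta>4.6$ in both cases.

\medskip
In every case $R$ dominates a fixed positive multiple of $w^2$.
\end{proof}

\begin{prop}\label{decay}
Assume {\rm (H)}, and let $M\ge1$ and $\iota>0$. There are $C,\lambda>0$ such that every $(u,v)\in\SM$ with $u(\cdot,0)\ge\iota$ satisfies
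$$
\|u(\cdot,t)-1\|_\infty+\|v(\cdot,t)-1\|_\infty\le Ce^{-\lambda t}\quad\forall\,t\ge0 .
$$
\end{prop}

\begin{proof}
All constants below depend only on $M$ and $\iota$. In particular, they do not depend on the center $y$ of the weight \eqref{zeta}. In Steps 1 and 2 they do not depend on $\ep$ either.

\medskip
\noindent{\bf Step 1.} Under (H1) or (H2), let $\phi$ and $\psi$ be as above. By Lemma \ref{lower}, $u\ge m$ for $t\ge T$. Under (H3), let $\phi=u-1-\ln u$, $\psi=\ln u$ and $T=2$. Since $u(\cdot,2)\ge\iota e^{-2aM}$, Lemma \ref{persist} with $c=0$ bounds $u$ below by a positive constant for $t\ge T$.

In all cases $u\phi''=\psi'$ and, for $t\ge T$,
\begin{equation}\label{equiv}
C^{-1}w^2\le\phi(u)\le Cw^2,\qquad|\phi'(u)|+|\psi(u)|\le C|w| .
\end{equation}
Let $E(t)=\int\zeta\phi(u)$. We multiply \eqref{div} by $\zeta\phi'(u)$ and integrate by parts, which is allowed because $\phi'$ is Lipschitz and piecewise smooth on the range of $u$. This gives
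$$
E'=\int\phi(u)\Delta\zeta+\kappa\int u\phi'(u)\nabla\zeta\cdot\nabla v+J,
$$
where
$$
J=\int\zeta\Big[-\phi''(u)|\nabla u|^2+\kappa\nabla\psi(u)\cdot\nabla v-auw\phi'(u)\Big].
$$
By \eqref{zeta}, \eqref{equiv} and Lemma \ref{weighted}, $E'\le J+C\ep\int\zeta w^2$.

\medskip
\noindent{\bf Step 2.} We estimate $J$. Assume first (H1) or (H2). Since $g$ is increasing and $-\Delta v=u-v$,
\begin{align*}
\int\zeta\nabla\psi(u)\cdot\nabla v&\le\int\zeta\nabla\big(\psi(u)+g(v)\big)\cdot\nabla v\\
&=\int\zeta\big(\psi(u)+g(v)\big)(u-v)-\int\big(\psi(u)+g(v)\big)\nabla\zeta\cdot\nabla v .
\end{align*}
By Lemma \ref{weighted}, the last integral is at most $C\ep\int\zeta w^2$ in absolute value. Also $\phi''\ge0$, $w\phi'(u)\ge0$ and $a\ge\kappa/\mu_0$. Lemma \ref{algebra} then gives
$$
J\le-\kappa\int\zeta R(u,v)+C\ep\int\zeta w^2\le-(\kappa\eta_0-C\ep)\int\zeta w^2 .
$$
Under (H3) we have $\kappa^2<16a$. By Young's inequality and Lemma \ref{weighted},
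$$
J=\int\zeta\big[-|\nabla\ln u|^2+\kappa\nabla\ln u\cdot\nabla v-aw^2\big]\le-\Big(a-\frac{\kappa^2}{4(2-\ep)^2}\Big)\int\zeta w^2 .
$$

\noindent{\bf Step 3.} Fix $\ep$ sufficiently small. By Steps 1 and 2 and \eqref{equiv}, $E'\le-\lambda_0E$ for $t\ge T$, with $\lambda_0>0$. Thus $\int\zeta w^2\le Ce^{-\lambda_0t}$, uniformly in $y$.

By Lemma \ref{compact}, $|\nabla u|\le C_1$ for $t\ge T$, where we may take $C_1\ge M$. On the ball with center $y$ and radius $|w(y,t)|/(2C_1)\le1$, we have $|w|\ge\frac12|w(y,t)|$ and $\zeta\ge e^{-2}$. Consequently
$$
|w(y,t)|^{N+2}\le C\int\zeta w^2\le Ce^{-\lambda_0t}\quad\forall\,y\in\R^N,\ t\ge T.
$$
Since $\|z\|_\infty\le\|w\|_\infty\le M$ for all $t\ge0$, the assertion holds with $\lambda=\lambda_0/(N+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Condition (H) implies $b>\chi$, so the normalized solution belongs to some $\SM$. Apply Proposition \ref{decay} with $\iota=\frac ba\inf u_0$.
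\end{proof}

\begin{rk}\rm
Under (H1), the same proof works in a smooth bounded convex domain with Neumann boundary conditions, and so improves the condition $b>2\chi$ of \cite{TeWi} there. Let $K$ and $e^{\tau\Delta}$ be the Neumann resolvent and heat semigroup. Convexity gives $\partial_\nu|\nabla v|^2\le0$ on the boundary, so $K[(I-\Delta)|\nabla v|^2]\ge|\nabla v|^2$ by the maximum principle. Thus \eqref{B2} holds with ``$\ge$''. Identity \eqref{B1} and Case (H1) of Lemma \ref{coercive} for $f=v$ are unchanged, so \eqref{kpp} holds. A nonzero nonnegative solution has a positive minimum at each positive time, and one concludes as above with $\zeta\equiv1$.
\end{rk}

\subsection{Solutions with nonnegative initial data}

As in \cite{SaSh1}, we pass from persistence to convergence by taking limits of translates. The upper bound uses the symmetrization familiar from second moment computations for the Keller-Segel system (see, e.g., \cite{BDP}).

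\begin{proof}[Proof of Theorem \ref{T2}]
(1) Fix $c<c'<2\sqrt a$. By the strong maximum principle, $u(\cdot,2)>0$. By Lemma \ref{persist}, there is $\iota>0$ such that $u(x,t)\ge\iota$ for $t\ge2$ and $|x|\le c'(t-2)$.

Let $t_n\to\infty$ and $|x_n|\le ct_n$, and let $(\tilde u,\tilde v)$ be any limit given by Lemma \ref{compact}. For fixed $(x,t)$ and large $n$ we have $|x+x_n|\le c'(t+t_n-2)$. Hence $\iota\le\tilde u\le M$ on $\R^{N+1}$. Applying Proposition \ref{decay} from time $-\tau$ gives
$$
|\tilde u(0,0)-1|+|\tilde v(0,0)-1|\le Ce^{-\lambda\tau}\quad\forall\,\tau>0 .
$$
So $(u,v)(x_n,t_n)\to(1,1)$, which proves (1).

\medskip
(2) For each $\xi\in\R^N$, the function $\exp\big(-\xi\cdot x+(|\xi|^2+\kappa|\xi|\sup|\nabla v|+a)t\big)$ is a supersolution of $U_t=\Delta U-\kappa\nabla v\cdot\nabla U+aU$, and $u$ is a subsolution. As $u_0$ has compact support, $u$ decays in $x$ faster than any exponential, locally uniformly in $t$. We may therefore test \eqref{div} with $e^{\xi\cdot x}$. For $|\xi|=\sqrt a$, the integral $I(t)=\int e^{\xi\cdot x}u$ satisfies
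$$
I'\le2aI+\kappa\int e^{\xi\cdot x}u\,\xi\cdot\nabla v .
$$
Since $\nabla G$ is odd, the last integral equals
$$
\frac12\iint u(x,t)u(y,t)\,\xi\cdot\nabla G(x-y)\,\big(e^{\xi\cdot x}-e^{\xi\cdot y}\big)\,dx\,dy .
$$
This is nonpositive, because $\nabla G(x-y)$ is a negative multiple of $x-y$. Hence $I(t)\le Ce^{2at}$, with $C$ independent of the direction of $\xi$. Taking $\xi$ in the direction of $x$, we get
$$
\int_{B(x,1)}u(y,t)\,dy\le Ce^{2at-\sqrt a\,|x|}.
$$
If $t_n\to\infty$ and $|x_n|\ge ct_n$ with $c>2\sqrt a$, every limit in Lemma \ref{compact} therefore has $\tilde u\equiv0$, and so $\tilde v\equiv0$. Thus $(u,v)(x_n,t_n)\to(0,0)$, which proves (2).
\end{proof}

\section{Nonexistence and existence of nonconstant steady states}

In this section, we prove Theorem \ref{T3}. The first part combines two ways of writing the stationary equation in divergence form.

\begin{proof}[Proof of Theorem \ref{T3}]
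(1) Let $\delta=1-\mu\ge0$, and let $(u,v)$ be a bounded nonnegative steady state with $u\not\equiv0$. It belongs to some $\SM$, and $u>0$ by the strong maximum principle. Lemma \ref{persist} with $c=\sqrt a$ and $t\to\infty$ gives $\inf u>0$.

Put $h=\ln u$ and $\rho=e^{-\kappa z}$. Dividing \eqref{nondiv} by $u$ and using $w=z-\Delta z$, we get
$$
\Delta h+|\nabla h|^2-\kappa\nabla z\cdot\nabla h=a(\mu z+\delta w)=a(z-\delta\Delta z).
$$
It follows that
\begin{equation}\label{S1}
\nabla\cdot(\rho\nabla h+a\delta\rho\nabla z)=\rho\big(az-|\nabla h|^2-a\delta\kappa|\nabla z|^2\big).
\end{equation}
On the other hand, \eqref{div} and $uw=w^2+z-\Delta z$ give
\begin{equation}\label{S2}
\nabla\cdot\big(u\nabla h+(a-\kappa u)\nabla z\big)=aw^2+az .
\end{equation}
We subtract \eqref{S1} from \eqref{S2} and use $a=\kappa+a\delta$. The vector field
$$
F=(u-\rho)\nabla h+\big(a\delta(1-\rho)-\kappa w\big)\nabla z
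$$
then satisfies
$$
\nabla\cdot F=aw^2+az(1-e^{-\kappa z})+\rho|\nabla h|^2+a\delta\kappa\rho|\nabla z|^2\ge c_0(w^2+|\nabla h|^2)
$$
for some $c_0>0$. Moreover, $F$ is bounded and $|F|\le C(|w|+|z|)(|\nabla h|+|\nabla z|)$. Testing with $\zeta$ and using Lemma \ref{weighted}, we obtain
$$
c_0\int\zeta(w^2+|\nabla h|^2)\le\ep\int\zeta|F|\le C\ep\int\zeta(w^2+|\nabla h|^2),
$$
with $C$ independent of $\ep$. For small $\ep$ this forces $w\equiv0$, that is, $u\equiv v\equiv1$.

\medskip
(2) This is a standard bifurcation argument (compare \cite{TeWi}). Let $\mu>1$. Choose $k$ so large that
$$
A(\ell)=\frac{\ell^2(1+\ell^2)}{(\mu-1)\ell^2-1}
$$
is positive and strictly increasing on $[k,\infty)$. On even $\frac{2\pi}k$-periodic functions of $x_1$, consider the smooth map
$$
\mathcal F(a,w)=w''-a\mu\big((1+w)(Kw)'\big)'-aw(1+w)
$$
from $\R\times C^2$ to $C^0$. Its zeros are steady states, and $\mathcal F(a,0)=0$.

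The operator $\mathcal F_w(a,0)$ is a compact perturbation of $w\mapsto w''-w$, so it is Fredholm of index zero. For $\ell=0,k,2k,\dots$, it multiplies $\cos\ell x_1$ by
$$
-\ell^2+a\Big(\frac{\mu\ell^2}{1+\ell^2}-1\Big).
$$
At $a=A(k)$ this number vanishes only for $\ell=k$, and for that $\ell$ its derivative with respect to $a$ is $k^2/A(k)\ne0$. Thus the kernel is spanned by $\cos kx_1$, the range has codimension one, and $\mathcal F_{aw}(A(k),0)\cos kx_1$ is not in the range. These are the hypotheses of the Crandall-Rabinowitz theorem \cite[Theorem 1.7]{CrRa}. It yields zeros of $\mathcal F$ with $w=s\cos kx_1+o(s)$ and $a\to A(k)$ as $s\to0$. For small $s\ne0$, the function $u=1+w$ is positive and nonconstant. Since $A(k)\to\infty$ as $k\to\infty$, the theorem follows.
\end{proof}

\end{document}
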